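\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.\ }}{\hfill\mbox{$\Box$}\smallskip}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Fluctuations of Supercritical One-dimensional\\ Multi-Particle Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an invariance principle for one dimensional Multi-Particle Diffusion Limited Aggregation at every density above 1 and for every i.i.d.\ initial configuration of finite variance. The speed is a smooth function of the density alone. The limit is a Brownian motion plus a multiple of $\sqrt t$, which is proportional to the difference between the variance and the mean of the initial distribution.
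\end{abstract}

\section{Introduction}

Multi-particle DLA~\cite{Voss} is a variant of the model of Witten and Sander~\cite{WS} in which the aggregate grows inside an infinite cloud of diffusing particles. On the line it has a phase transition at density 1, above which the aggregate has positive speed. We determine its fluctuations throughout this phase.

Let $\eta=(\eta_z)_{z\geq1}$ be i.i.d.\ nonnegative integer random variables with mean $K$ and variance $\sigma^2<\infty$. We start $\eta_z$ particles at $z$ and let them perform independent rate 1 simple random walks. The right endpoint of the aggregate, called the front, is denoted $X_t$, with $X_0=0$. When a particle at $X_{t-}+1$ tries to step left, the front advances by one, and this particle is frozen together with all others on its site.

For Poisson initial data, Kesten and Sidoravicius~\cite{KS} showed that $X_t$ has order $\sqrt t$ when $K<1$. Sly~\cite[Theorem 1]{Sly} proved that for every $K>1$ the ratio $X_t/t$ converges almost surely to a constant $v(K)>0$. At $K=1$, Elboim, Nam and Sly~\cite{ENS} established growth of order $t^{2/3}$ and found the scaling limit, following heuristics of Sidoravicius and R\'ath~\cite{SR} and work of Dembo and Tsai~\cite{DT} on a frictionless variant. They also announced that $v(K)\sim(K-1)/3$ as $K\downarrow1$, and conjectured linear growth for general i.i.d.\ data with $K>1$. Blore, Flynn and Hambly~\cite{BFH} recently obtained Gaussian fluctuations for a Brownian analogue in the subcritical phase.

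We know of no earlier result on the fluctuations for $K>1$, even in the Poisson case, or on the differentiability of $v$. Our main theorem gives both. Below, $B$ is a standard Brownian motion and $\Rightarrow$ denotes convergence in distribution for the topology of locally uniform convergence.

\begin{maintheorem}\label{t:main}
The function $v$ is $C^\infty$ on $(1,\infty)$ and $v'(K)\geq v(K)/K$. There is a function $\chi:(1,\infty)\to(0,\infty)$ such that, for every initial distribution with mean $K>1$ and variance $\sigma^2<\infty$, we have $X_t/t\to v$ almost surely and
\[
\Big(\frac{X_{nt}-vnt}{\sqrt n}\Big)_{t\geq0}\Rightarrow\big(\Sigma B_t+b\sqrt t\,\big)_{t\geq0},
\]
where
\[
\Sigma^2=v^3\chi+\sigma^2\frac{(v')^2}{v},\qquad b=\frac{\sigma^2-K}{2\sqrt\pi}\Big(v''-\frac{2(v')^2}{v}\Big),
\]
and $v,v',v'',\chi$ are evaluated at $K$.
\end{maintheorem}

For Poisson data $b=0$, and the limit is a nondegenerate Brownian motion. In general the limit is not centred. Writing $g=1/v$, the last factor in $b$ is $-v^2g''$. A positive strictly decreasing function cannot be concave on a half-line, so on an unbounded open set of densities $b\neq0$ whenever $\sigma^2\neq K$. The law of large numbers in Theorem~\ref{t:main} also contains the linear growth predicted in~\cite[Conjecture 1(2)]{ENS}.

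We deduce Theorem~\ref{t:main} from a statement that holds conditionally on the initial configuration. Let $T_y$ be the time at which the front reaches $y$, and let $S_y=\sum_{z\leq y}(\eta_z-K)$.

\begin{maintheorem}\label{t:quenched}
Let $K>1$ and $\sigma^2<\infty$. For almost every $\eta$, conditionally on $\eta$,
\[
\Big(\frac{T_{\lfloor nt\rfloor}-gnt-g'S_{\lfloor nt\rfloor}}{\sqrt n}\Big)_{t\geq0}\Rightarrow\Big(\sqrt\chi\,B_t+\frac{(\sigma^2-K)g''}{2\sqrt{\pi g}}\sqrt t\Big)_{t\geq0}.
\]
Moreover $\chi\geq(K-1)(g')^2$.
\end{maintheorem}

The term in $\sqrt t$ arises as follows. At site $y$ the front meets a local density which differs from $K$ by order $y^{-1/4}$. The second order effect on each step is of order $y^{-1/2}$, and this accumulates to order $\sqrt n$. For Poisson data the effect is already included in $v$, which explains the factor $\sigma^2-K$.

Section~\ref{s:poisson} proves, by a contraction argument, that the Poisson model forgets its past. Section~\ref{s:apriori} gives bounds on the front for general data. Section~\ref{s:local} expands the law of the particles near the front to second order around a Poisson law, and Section~\ref{s:proof} sums this expansion.

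From~\cite{Sly} we take the description of the cloud by a backward walk, its monotonicity, and the idea of counting particles that avoid a barrier. Lemma~\ref{l:barrier} is a version of~\cite[Lemma 3.1]{Sly}. Counting the particles frozen at each site goes back to~\cite{SR}, and the operator method for Poisson approximation to Le Cam~\cite{LeCam}.

\section{Basic results}

Fix an interval $I=[\lambda_0,\lambda_1]\subset(1,\infty)$ with $K$ in its interior. Constants $c,C>0$ may depend on $I$ and on the law of $\eta$. Let $W$ be a rate 1 simple random walk and $P_t(x)=\P[W_t=x]$. Write $\nabla$ for the forward difference and $\Delta$ for the discrete Laplacian, so that $\partial_tP_t=\frac12\Delta P_t$. We use the standard local limit estimates, valid for $t\geq1$ and $|x|\leq t$,
\begin{equation}\label{e:kernel}
\frac{c}{\sqrt t}e^{-Cx^2/t}\leq P_t(x)\leq\frac{C}{\sqrt t}e^{-cx^2/t},\qquad
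|\nabla^rP_t(x)|\leq C_r\Big(\frac{|x|+\sqrt t}{t}\Big)^rP_t(x),
\end{equation}
together with $\|\nabla^rP_t\|_1\leq C_rt^{-r/2}$. They follow from Fourier inversion on the contour through the saddle point. Let $Q_s$ be the semigroup of the walk killed at 0. Its kernel is $Q_s(x,j)=P_s(x-j)-P_s(x+j)$.

A \emph{history} is a right-continuous path $(X_s)_{0\leq s\leq t}$ which starts at 0 and moves by finitely many jumps of size $+1$. With $Y(s)=X_t-X_{t-s}$, its \emph{profile} and \emph{deficit} are
\[
\pi(j)=\P[W_s-Y(s)<j\text{ for all }0\leq s\leq t],\qquad D=\sum_{j\geq1}(1-\pi(j)).
\]
Thus $\pi(j)$ is the probability that a walk run backwards from $X_t+j$ stays strictly to the right of the path. The empty history, with $t=0$, has $\pi(j)=1$ for $j\geq1$. Always $\pi(0)=0$.

As the history is extended, $\pi$ evolves by $Q_s$ between jumps, and at a jump $\pi(j)$ is replaced by $\pi(j+1)$ for $j\geq1$. So $D$ grows at rate $\pi(1)/2$, and at a jump it falls by $1-\pi(1)$.

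The function $w=-\Delta\pi$ also evolves by $Q_s$ between jumps. At a jump $w(1)$ becomes $\pi(1)+w(2)$, and $w(j)$ becomes $w(j+1)$ for $j\geq2$. Initially $w=\one_{\{1\}}$, so always $w\geq0$. Since $\partial_t\pi=-w/2$, the profile decreases between jumps.

\begin{lemma}\label{l:barrier}
There are $\theta,\delta\in(0,1)$ such that for all large $R$, with $H=\theta R^2$,
\[
q_R:=\P\big[W_s\leq(s-H)^+/R\text{ for all }s\geq0\big]\geq\frac{2(1+4\delta)}{\lambda_0R}.
\]
\end{lemma}
\begin{proof}
Let $\sA=\{\max_{s\leq H}W_s\leq0\}$. The reflection principle and optional stopping give
\[
\P[\sA]\leq CH^{-1/2},\qquad \E[1-W_H;\sA]=1,\qquad \E[W_H^2;\sA]\leq C\sqrt H.
\]
Let $u=(2+o(1))/R$ be the positive solution of $\cosh u-1=u/R$. Then $e^{u(W_s-s/R)}$ is a martingale. Hence a walk started at $-x\leq0$ ever exceeds the line $s/R$ with probability at most $e^{-ux}$. It follows that
\[
q_R\geq\E[1-e^{uW_H};\sA]\geq u(1-CH^{-1/2})-Cu^2\sqrt H\geq\tfrac2R\big(1-C\sqrt\theta-o(1)\big).
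\]
As $\lambda_0>1$, it suffices to take $\theta$ and $\delta$ small.
\end{proof}

We keep these values of $\theta$ and $\delta$, and always take $R$ large. The \emph{lag} of a history is
\[
Z_t=\sup_{0\leq s\leq t}\big(s-R(X_t-X_{t-s})\big).
\]
It increases at unit rate and is replaced by $(Z-R)^+$ at each jump. We call a history \emph{$R$-regular} if its lag never exceeds $H=\theta R^2$. Such a history is $R'$-regular for all $R'\geq R$. Its waiting times are at most $H$, and any $r$ consecutive steps take time at most $rR+H$. Its profile satisfies $\pi(1)\geq q_R$ throughout.

The exponential supermartingale gives $\P[\sup_s(W_s-s/(2R))\geq x]\leq e^{-x/(2R)}$. In an $R$-regular history, $Y(s)\geq r$ implies $Y(s)\geq r/2+(s-H)/(2R)$. Therefore, for $j,r\geq0$,
\begin{equation}\label{e:old}
\P\big[W_s-Y(s)\geq j\text{ for some $s$ with }Y(s)\geq r\big]\leq Ce^{-j/(2R)-r/(4R)}.
\end{equation}
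In particular $D\leq CR$. Moreover, discarding all but the last $r$ steps of the history lowers $D$ by at most $CRe^{-r/(4R)}$.

\section{The Poisson model}\label{s:poisson}

Write $\tau_j=T_{j+1}-T_j$, and let $k_j$ be the number of particles frozen at time $T_{j+1}$. We use the following conditional Poisson property. It is attributed to Kurtz in~\cite{KS}; see also~\cite[Section 2]{Sly} and~\cite[Section 2]{ENS}.

Suppose that the occupation numbers at distance $x\geq1$ from the front are independent Poisson variables with means $\lambda\pi(x)$. Then this remains true conditionally on the subsequent path of the front, with $\pi$ evolving as above. The front jumps at rate $\lambda\pi(1)/2$. At a jump, a Poisson$(\lambda\pi(1))$ number of further particles is frozen, independently of the particles that remain.

We can therefore generate the process from i.i.d.\ exponential variables $a_j$ of mean $1/\lambda$. If $\pi_j$ and $D_j$ are the profile and deficit at time $T_j$, then
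\begin{equation}\label{e:chain}
\int_0^{\tau_j}\tfrac12(Q_s\pi_j)(1)\,ds=a_j,\qquad p_j:=(Q_{\tau_j}\pi_j)(1),\qquad \pi_{j+1}(x)=(Q_{\tau_j}\pi_j)(x+1),
\end{equation}
and
\begin{equation}\label{e:deficit}
D_{j+1}=D_j+a_j-1+p_j.
\end{equation}
Given the $a_j$, the variables $k_j-1$ are independent Poisson$(\lambda p_j)$. We call this process \emph{the chain}. It may be started from the profile of any history, to which it appends new steps.

Since $Q_s$ preserves order and $Q_s\pi$ decreases in $s$, the chain is monotone: lowering $\pi_j$ or raising $a_j$ increases $\tau_j$ and lowers $\pi_{j+1}$. All estimates in this section are uniform in $\lambda\in I$.

\begin{lemma}\label{l:chainreg}
If the chain starts from an $R/2$-regular history, then the history obtained after $n$ steps is $R$-regular with probability at least $1-Cne^{-cR}$.
\end{lemma}
\begin{proof}
Initially $Z\leq H/4$. Suppose that $Z$ first reaches $H$ at a time $t\in(T_j,T_{j+1}]$ with $j<n$. Let $i\leq j$ be the last index with $Z_{T_i}\leq H/4$. Each jump in $(T_i,t)$ lowers $Z$ by exactly $R$, so $t-T_i\geq(j-i)R+3H/4$. Since $\pi(1)\geq q_R$ before time $t$, Lemma~\ref{l:barrier} gives
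\[
\sum_{l=i}^j\lambda a_l\geq\tfrac12\lambda q_R(t-T_i)\geq(1+4\delta)\big(j-i+\tfrac34\theta R\big).
\]
The $\lambda a_l$ are standard exponentials, so this has probability at most $Ce^{-c(j-i+R)}$. Now sum over $i$ and $j$.
\end{proof}

The next lemma is the source of all our mixing estimates.

\begin{lemma}\label{l:contract}
Let $m$ be a large integer and $R=m^{1/8}$. Run two chains with the same $a_j$, one from the empty history and one, marked with primes, from an $R/2$-regular history. With probability at least $1-Ce^{-cR}$,
\[
|\tau_m-\tau_m'|+|p_m-p_m'|+\|\pi_m-\pi_m'\|_1\leq Ce^{-cR}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:chainreg} we may assume that the primed history is $R$-regular for $m+1$ steps. By monotonicity $\pi_j'\leq\pi_j$ and $\tau_j'\geq\tau_j$. Put $d_j=D_j'-D_j=\|\pi_j-\pi_j'\|_1$.

For $j\geq1$ the function $w_j'=-\Delta\pi_j'$ satisfies $w_j'(1)\geq p_{j-1}'\geq q_R$. Also $Q_s(1,1)\geq c(1+s)^{-3/2}$ and $\tau_j'\leq R^2$. By~\eqref{e:deficit},
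\begin{equation}\label{e:loss}
d_j-d_{j+1}=p_j-p_j'\geq\frac12\int_{\tau_j}^{\tau_j'}(Q_sw_j')(1)\,ds\geq cR^{-4}(\tau_j'-\tau_j).
\end{equation}

We next bound $d_j$ by the recent differences of waiting times. Let $r=\lceil R^2\rceil$ and $r<j\leq m$. Discard all but the last $r$ steps of both histories at step $j$. This does not increase $D_j$, and by~\eqref{e:old} it lowers $D_j'$ by at most $Ce^{-cR}$. The two shortened histories both start from the empty profile. The $\ell^1$ distance between ordered profiles is not increased by a common $Q_s$ or by a common jump. Running the lower profile for an extra time $s$ increases it by at most $s/2$. Therefore, using~\eqref{e:loss},
\[
d_j\leq\frac12\sum_{l=j-r}^{j-1}(\tau_l'-\tau_l)+Ce^{-cR}\leq CR^4(d_{j-r}-d_j)+Ce^{-cR}.
\]
Thus $d_j\leq(1-cR^{-4})d_{j-r}+Ce^{-cR}$. The sequence $d_j$ is nonincreasing, $d_0\leq CR$, and $m/r\geq R^6/2$. Iterating gives $d_m\leq Ce^{-cR}$. The other two bounds follow from~\eqref{e:loss}.
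\end{proof}

We now define $g$ and $\chi$ in terms of the chain. The identity $g=1/v$ will follow in Section~\ref{s:proof}.

\begin{lemma}\label{l:stat}
The chain has a stationary version, with law $\P_\lambda$, such that the following hold with $g(\lambda)=\E_\lambda\tau_0$.
\begin{enumerate}
\item[(a)] $\E_\lambda k_0=\lambda$, and $\P_\lambda[\tau_0+k_0>2R^2]\leq Ce^{-cR}$ for all $R$.
\item[(b)] If $m\geq R^8$ and the chain starts from an $R/2$-regular history, the law of $(\tau_j,k_j)_{j\geq m}$ is within $Ce^{-cR}$ of its stationary law in total variation.
\item[(c)] $g$ is $C^\infty$ and $g'(\lambda)\leq-g(\lambda)/\lambda<0$.
\item[(d)] The limit $\chi(\lambda)=\lim_n\frac1n\Var_\lambda\sum_{j<n}(\tau_j-g'(\lambda)k_j)$ exists and is at least $(\lambda-1)g'(\lambda)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $(a_j)_{j\in\Z}$. Let $\tau^{(m)},p^{(m)},\pi^{(m)}$ be the values at step 0 of the chain started from the empty history at step $-m$. By Lemma~\ref{l:chainreg}, for every large $R$ we have $\tau^{(m)}\leq R^2$ and $D(\pi^{(m)})\leq CR$ outside an event of probability $Cme^{-cR}$. So both variables have $L^4$ norm $O(\log^2m)$.

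Let $m\leq m'\leq2m$. By Lemma~\ref{l:chainreg}, the chain started at $-m'$ is $m^{1/8}/2$-regular up to step $-m$ outside an event of probability $Ce^{-cm^{1/8}}$. Lemma~\ref{l:contract} and Cauchy--Schwarz then give
\begin{equation}\label{e:cauchy}
\E\Big[\big(|\tau^{(m')}-\tau^{(m)}|+|p^{(m')}-p^{(m)}|+\|\pi^{(m')}-\pi^{(m)}\|_1\big)^2\Big]\leq Ce^{-cm^{1/8}}.
\end{equation}
Hence the limits as $m'\to\infty$ exist and satisfy the same bound. Their shifts form a stationary solution of~\eqref{e:chain} with $\E D_0<\infty$.

Taking expectations in~\eqref{e:deficit} gives $\E_\lambda p_0=1-1/\lambda$, so $\E_\lambda k_0=\lambda$. The tail bound in (a) follows by comparing $\tau_0$ with $\tau^{(m)}$ for $m=\lceil R^8\rceil$, and from $p_0\leq1$.

For (b), Poisson configurations with intensities $\lambda\pi$ and $\lambda\pi'$ can be coupled to agree with probability at least $1-\lambda\|\pi-\pi'\|_1$. Apply this at step $m$, using Lemma~\ref{l:contract} and~\eqref{e:cauchy}.

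For (c), the difference $\tau^{(2m)}-\tau^{(m)}$ is a function of $a_{-2m},\ldots,a_0$ which does not involve $\lambda$. Differentiate the joint density of these variables $r$ times in $\lambda$ and apply Cauchy--Schwarz. The $r$-th derivative of $\E[\tau^{(2m)}-\tau^{(m)}]$ is then at most $C_rm^re^{-cm^{1/8}}$. Summing over dyadic $m$ shows that $g$ is smooth.

Next, multiplying every $a_j$ by $u\geq1$ lowers $\pi_0$. Since the integrand in~\eqref{e:chain} is nonincreasing in $s$, it also multiplies $\tau_0$ by at least $u$. So $\lambda g(\lambda)$ is nonincreasing, which completes (c).

For (d), condition on the $a_j$. The summands are then independent, with variances $g'(\lambda)^2\lambda p_j$, whose expectation is $(\lambda-1)g'(\lambda)^2$. Their conditional means are affine in $(\tau_j,p_j)$, and so have summable covariances by~\eqref{e:cauchy}.
\end{proof}

\section{A priori bounds}\label{s:apriori}

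We return to general initial data. Particle $i$ starts at $z_i$ and follows a trajectory $\zeta_i$, which we continue after the particle is frozen. It is \emph{alive} at time $t$ if $\zeta_i(s)>X_s$ for all $s\leq t$. A particle that is frozen without itself moving the front is \emph{swallowed}.

The conditional Poisson property is no longer available. In its place we use the observation that deleting swallowed particles does not change the front.

\begin{lemma}\label{l:apriori}
For all large $R$ and all $n$, the front is $R$-regular up to time $T_n$ with probability at least $1-Cn^2e^{-cR}$.
\end{lemma}
\begin{proof}
Choose $M$ with $\E[\eta_1\wedge M]\geq\lambda_0$, and call the first $\eta_z\wedge M$ particles at each site $z$ \emph{marked}. Let $h=\epsilon R^2$, where $\epsilon<\theta/2$ is a small constant. Consider the times $t_0=H/2+lh$ for $l\geq0$.

We have $Z\leq H/2$ up to time $H/2$. If $Z_{t_0}\leq H/2$ and the front advances at least $\epsilon R$ during $(t_0,t_0+h]$, then $Z\leq H$ on this interval and $Z_{t_0+h}\leq H/2$. So it suffices to show that each event
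\[
\sA=\{X_{t_0}=x_0,\ Z_{t_0}\leq H/2,\ X_{t_0+h}<x_0+\epsilon R\}
\]
has probability at most $Ce^{-cR}$. A union bound over $x_0<n$ and $l\leq Cn$ then finishes the proof.

On $\sA$ we have $X_s\leq\gamma(s):=x_0-(t_0-s-H/2)^+/R$ for $s\leq t_0$. In particular we may assume $\gamma(0)\geq0$. Let $\sC$ be the set of marked particles whose trajectories stay strictly above $\gamma$ on $[0,t_0]$ and visit $x_0$ during $(t_0,t_0+h]$. Decompose according to the time of the first such visit and reverse time. Since $h\leq H/2$,
\[
\E|\sC|\geq\tfrac12\lambda_0hq_R\geq(1+4\delta)\epsilon R.
\]
The contributions of different starting sites to $|\sC|$ are independent and bounded by $M$. So $|\sC|\geq(1+3\delta)\epsilon R$ with probability at least $1-e^{-cR}$.

On $\sA$, every particle of $\sC$ is frozen during $(t_0,t_0+h]$, and fewer than $\epsilon R$ of them move the front. If both events hold, at least $r=\lceil\delta\epsilon R\rceil$ particles of $\sC$ are therefore swallowed.

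Condition on $\eta$ and fix a set $U$ of $r$ marked particles. Suppose that $\sA$ holds and that all particles of $U$ belong to $\sC$ and are swallowed. Then $X$ agrees up to time $t_0+h$ with the front $X^U$ of the system from which $U$ is deleted. That front is independent of the trajectories in $U$. Each $i\in U$ is located at $X^U_t\in(x_0,x_0+\epsilon R)$ at one of the fewer than $\epsilon R$ jump times $t\in(t_0,t_0+h]$ of $X^U$, having stayed above $x_0$ during $[t_0-H/2,t]$. So this event has probability at most $\prod_{i\in U}\epsilon Rb_{z_i}$, where
\[
b_z=\sum_{x\geq1}P_{t_0-H/2}(x_0+x-z)\sup_{H/2\leq u\leq H,\ 1\leq j\leq\epsilon R}Q_u(x,j).
\]
By the formula for $Q_u$ and~\eqref{e:kernel},
\[
\sum_zb_z\leq C\epsilon R\sum_x\sup_{H/2\leq u\leq H}|\nabla P_u(x)|\leq C\epsilon/\sqrt\theta,
\]
with $C$ independent of $\epsilon$. The sum over $U$ is therefore at most $(CM\epsilon^2R/\sqrt\theta)^r/r!$. This is at most $e^{-r}$ if $\epsilon$ is small enough.
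\end{proof}

\begin{lemma}\label{l:lower}
There is $c_0\in(0,g(K))$ such that, for almost every $\eta$ and all large $y$,
\[
\P[T_y\leq c_0y\mid\eta]\leq2^{-y/2}.
\]
\end{lemma}
\begin{proof}
Extend $\eta$ to an i.i.d.\ sequence on $\Z$. Call $x$ \emph{good} if the average of $\eta$ over every interval centred at $x$ is at most $A$. By the ergodic theorem, for a large constant $A$, almost surely at least half of $[1,y]$ is good for all large $y$. As $P_t$ is symmetric and unimodal, $\sum_z\eta_zP_t(x-z)\leq A$ for every good $x$ and every $t$.

If $T_y\leq t$, then $r=\lceil y/2\rceil$ distinct particles jump left from the first $r$ good sites, in increasing order of time and before time $t$. The expected number of such sequences is at most $(At/2)^r/r!$. For $t=c_0y$ with $c_0\leq1/(2eA)$, this is at most $2^{-r}$.
\end{proof}

From now on $g,g',g''$ and $\chi$ without an argument are evaluated at $K$. The last lemma of this section collects what we need about the initial configuration. For $y\geq2$ put
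\[
A_y=\max_{|u|\leq y^{0.51}}|S_{y+u}-S_y|,\qquad t_y=\lfloor gy\rfloor,\qquad w_{y,z}=P_{t_y}(z-y)\one\{|z-y|\leq y^{0.51}\}.
\]
We will twice use the following consequence of the Doob and Cauchy--Schwarz inequalities. If $\xi_1,\ldots,\xi_n$ are centred, and those in each residue class modulo $d$ are independent, then
\begin{equation}\label{e:max}
\E\max_{k\leq n}\Big|\sum_{y\leq k}\xi_y\Big|^2\leq4d\sum_{y\leq n}\E\xi_y^2.
\end{equation}

\begin{lemma}\label{l:env}
Almost surely $A_y=o(\sqrt y)$, $\sum_yA_y^2y^{-1.52}<\infty$, and
\[
\frac1{\sqrt n}\sum_{y\leq n}\Big(\sum_z(\eta_z-K)w_{y,z}\Big)^2\to\frac{\sigma^2}{\sqrt{\pi g}},\qquad
\frac1{\sqrt n}\sum_{y\leq n}\sum_z\eta_zw_{y,z}^2\to\frac{K}{\sqrt{\pi g}}.
\]
\end{lemma}
\begin{proof}
Finite variance gives $\eta_z=o(\sqrt z)$ almost surely. The expected number of sites within $y^{0.51}$ of $y$ with $\eta_z>y^{0.3}$ is $O(y^{-0.09})$. By Borel--Cantelli there are eventually at most 12 such sites, and they contribute $o(\sqrt y)$ to $A_y$. By Bernstein's inequality, the variables truncated at $y^{0.3}$ eventually contribute $O(y^{0.4})$. This proves the first claim. The second follows from $\E A_y^2\leq Cy^{0.51}$.

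The local limit theorem gives $\sum_yw_{y,z}^2\sim(4\pi gz)^{-1/2}$. So for i.i.d.\ nonnegative integrable variables $U_z$, the strong law and summation by parts give
\[
n^{-1/2}\sum_{y\leq n}\sum_zU_zw_{y,z}^2\to\E U_1/\sqrt{\pi g}.
\]
This proves the last limit, and it handles the diagonal terms of the square in the first limit. The off-diagonal part of the $y$-th square is centred and has second moment $O(1/y)$. Apply~\eqref{e:max} with $d=O(n^{0.51})$, and then Borel--Cantelli along powers of 2. This shows that the off-diagonal parts sum to $o(\sqrt n)$.
\end{proof}

\section{Local Equilibrium}\label{s:local}

We now fix a typical $\eta$ and write $\P$ for the law given $\eta$. Constants may depend on $\eta$. For large $n$ set
\[
R=\log^3n,\qquad m=\lceil(2R)^8\rceil,\qquad\ell=\lceil R^{30}\rceil,\qquad L=\lceil R^{40}\rceil,\qquad y_0=\lceil n^{0.4}\rceil.
\]
Unless stated otherwise, $y$ is an integer in $[y_0,2n]$ and $t$ is an integer in $[c_0y/2,2yR]$. The notation $\tO(\cdot)$ hides a fixed power of $\log n$ and is uniform in $y$ and $t$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

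Let $J_y=\{z:|z-y|\leq R\sqrt y\}$. For $|x-y|\leq y^{0.4}$ and $r=0,1,2$, summation by parts gives
\begin{equation}\label{e:parts}
\sum_{z\in J_y}(\eta_z-K)\nabla^rP_t(z-x)=O(A_yy^{-(r+1)/2}).
\end{equation}
This also holds for non-integer $t$, and the sites outside $J_y$ make a negligible contribution. In particular, the expected number of trajectories at $x$ at time $t$ is $K+o(1)$. The following events hold w.o.p.
\begin{itemize}
\item[(G1)] The front is $R$-regular up to time $T_{3n}$, and $T_y\geq c_0y$ for all $y$.
\item[(G2)] Each trajectory started in $[1,n^3]$ moves at most $\sqrt s\log n+\log^2n$ during any subinterval of $[0,n^2]$ of length $s$. No other trajectory enters $(-\infty,n^2]$ by time $n^2$.
\item[(G3)] For all $y$ and $t$, no site within $y^{0.4}$ of $y$ carries more than $\log^2n$ trajectories at time $t$.
\end{itemize}
For (G1), use Lemma~\ref{l:lower}, and use Lemma~\ref{l:apriori} with Markov's inequality and Borel--Cantelli to pass to fixed $\eta$. The other two are Chernoff bounds. On (G1), $\lfloor T_y\rfloor$ is an admissible value of $t$.

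On these events, with $t=\lfloor T_y\rfloor$,
\begin{equation}\label{e:alive}
\{i:i\text{ is alive at }T_y\}\ \text{ and }\ \{i:\zeta_i(t)>y\}\ \text{ differ by $\tO(1)$ particles.}
\end{equation}
Indeed, a particle frozen at time $T_y-s$ was then at or below $y-(s-H)/R$. If $\zeta_i(t)>y$, then (G2) forces $s=\tO(1)$. So every particle in the symmetric difference is within $\tO(1)$ of $y$ at time $t$, and (G3) applies.

We will express the density seen by the front through a functional of the free trajectories. For $z_i\in J_y$ let
\[
V_i(y,t)=\one\{\zeta_i(t)>y\}\,\frac{P_t(z_i-y)}{\P[z_i+W_t>y]},
\]
and define
\[
\hat\rho(y,t)=\sum_iV_i,\qquad\hat\kappa(y,t)=\sum_iV_i^2,\qquad\hat\gamma(y,t)=\sum_iV_i\,\frac{\nabla P_t}{P_t}(z_i-y).
\]
By~\eqref{e:kernel}, the ratio in $V_i$ and the ratio $\nabla P_t/P_t$ are both $\tO(y^{-1/2})$ on $J_y$. The $V_i$ are independent, with $\E V_i=P_t(z_i-y)$. By~\eqref{e:parts} and Bernstein's inequality, w.o.p.\ for all $y$ and $t$,
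\begin{equation}\label{e:hats}
\begin{gathered}
\hat\rho=\E\hat\rho+\tO(y^{-1/4})=K+O(A_yy^{-1/2})+\tO(y^{-1/4}),\\
\hat\kappa=\tO(y^{-1/2}),\qquad\hat\gamma=\tO(A_y/y+y^{-3/4}).
\end{gathered}
\end{equation}

Let $\cF_y$ be generated by the front up to time $T_y$, the set of particles frozen by then, and their trajectories up to that time. Given $\cF_y$, the alive particles are independent walks, each conditioned to stay strictly to the right of the front until $T_y$. To see this, note that a finite set $U$ is the frozen set at $T_y$ exactly when two things happen. The system consisting of $U$ alone reaches $y$ with all of $U$ frozen, and every other particle avoids the front of that system until then.

Let $\Lambda_y$ be the conditional law, given $\cF_y$, of the numbers of alive particles at $y+1,\ldots,y+L$ at time $T_y$. Let $\pi$ be the profile of the front at $T_y$. Let $\Pi_\lambda$ be the law of independent Poisson variables with means $\lambda\pi(1),\ldots,\lambda\pi(L)$, and let $\Pi_\lambda''$ be its second derivative in $\lambda$.

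\begin{lemma}\label{l:expand}
There are $\cF_y$-measurable $\rho_y$ and $\kappa_y$ such that w.o.p., for all $y$ and with $t=\lfloor T_y\rfloor$,
\[
\rho_y=\hat\rho(y,t)+\tO(y^{-1/2}),\qquad\kappa_y=\hat\kappa(y,t)+\tO(y^{-1}),
\]
and in total variation norm
\[
\big\|\Lambda_y-\Pi_{\rho_y}+\tfrac12\kappa_y\Pi_{\rho_y}''\big\|=\tO(A_y/y+y^{-3/4}).
\]
\end{lemma}
\begin{proof}
Work on (G1)--(G3) and~\eqref{e:hats}, and treat the front up to $T_y$ as fixed. For an alive particle $i$, let $s_i$ be the probability that a walk from $z_i$ avoids this front. Let $\nu_i(j)$ be the conditional probability that particle $i$ is at $y+j$ at time $T_y$.

By (G2), no alive particle started to the left of $J_y$. Those that started to its right have $s_i\geq1/2$, and their total contribution to $\sum_i\sum_{j\leq L}\nu_i(j)$ is negligible. We discard them and write $x_i=z_i-y$ for the others.

Reversing time,
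\[
s_i\nu_i(j)=\P[W_s-Y(s)<j\text{ for all }s\leq T_y,\ j-W_{T_y}=x_i].
\]
Let $u=R^5$. By~\eqref{e:old}, dropping the constraint for $s>u$ changes this probability, and also $\pi(j)$, by $O(e^{-cR^3})$. So does imposing $|W_u|\leq R^6$. These errors are much smaller than $P_t(x_i)/y$, which is at least $e^{-CR^2}$ by~\eqref{e:kernel}. For $j\leq L$ and $|W_u|\leq R^6$, Taylor's formula and~\eqref{e:kernel} give
\[
P_{T_y-u}(x_i-j+W_u)=P_t(x_i)+(W_u-j)\nabla P_t(x_i)+\tO(1/y)P_t(x_i).
\]
Put $\alpha_i=P_t(x_i)/s_i$. The Markov property at time $u$ now yields
\begin{equation}\label{e:nu}
\nu_i(j)=\alpha_i\Big(\pi(j)+\tilde\pi(j)\frac{\nabla P_t}{P_t}(x_i)+\tO(1/y)\Big),\qquad j\leq L,
\end{equation}
where $\tilde\pi(j)=\tO(1)$ does not depend on $i$. Define
\[
\rho_y=\sum_i\alpha_i,\qquad\kappa_y=\sum_i\alpha_i^2,\qquad\gamma_y=\sum_i\alpha_i\frac{\nabla P_t}{P_t}(x_i).
\]

The difference $\P[z_i+W_{T_y}>y]-s_i$ is the probability of meeting the front and ending at some $y+j>y$. The terms with $j\leq L$ sum to $\tO(P_t(x_i))$. By~\eqref{e:old} the other terms sum to $O(e^{-cR^3})$. Replacing $T_y$ by $t$ costs a further $O(P_t(x_i))$. Hence
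\[
s_i=\P[z_i+W_t>y]\,(1+\tO(y^{-1/2})).
\]
Together with~\eqref{e:alive}, this gives the stated estimates for $\rho_y$ and $\kappa_y$. It also gives $\gamma_y=\hat\gamma(y,t)+\tO(1/y)$ and $\alpha_i=\tO(y^{-1/2})$.

We finish the proof in the Banach algebra of finite signed measures on $\Z_{\geq0}^L$ under convolution. Let $\mathbf e_j$ be the unit point mass at the $j$-th basis vector, and put
\[
\mu_i=\sum_{j\leq L}\nu_i(j)(\mathbf e_j-1),\qquad\mu=\sum_{j\leq L}\pi(j)(\mathbf e_j-1).
\]
Then $\Lambda_y=\prod_i(1+\mu_i)$ up to a negligible error, while $\Pi_\lambda=e^{\lambda\mu}$ and $\Pi_\lambda''=\mu^2e^{\lambda\mu}$. By~\eqref{e:nu} and~\eqref{e:hats},
\[
\sum_i\mu_i=\rho_y\mu+\tO(|\gamma_y|+1/y),\qquad\sum_i\mu_i^2=\kappa_y\mu^2+\tO(1/y),\qquad\sum_i\|\mu_i\|^3=\tO(1/y).
\]
Expanding $\log(1+\mu_i)$, and using $\|\kappa_y\mu^2\|=\tO(y^{-1/2})$, we obtain
\[
\prod_i(1+\mu_i)=e^{\rho_y\mu}\big(1-\tfrac12\kappa_y\mu^2+\tO(|\gamma_y|+1/y)\big).
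\]
Since $\|e^{\rho_y\mu}\|=1$, the lemma follows from the bound on $\hat\gamma$ in~\eqref{e:hats}.
\end{proof}

Our estimate for $\rho_y$ is too crude to sum a first order term. We therefore use an observable whose first order response to the density vanishes:
\[
f_j=\tau_j-g-g'\cdot(k_j-K).
\]
By Lemma~\ref{l:stat}(a), its stationary mean is $\varphi(\lambda)=g(\lambda)-g-g'\cdot(\lambda-K)$, and $\varphi(K)=\varphi'(K)=0$. Let $\bar f_j$ be $f_j$ truncated to $[-R^3,R^3]$. On (G1)--(G3) we have $\tau_j,k_j\leq R^2$, and hence $\bar f_j=f_j$, for $y_0\leq j<2n$. Set
\[
e_y=\E[\bar f_{y+m}\mid\cF_y].
\]

\begin{lemma}\label{l:moments}
W.o.p., for all $y$,
\begin{align}
e_y&=\tfrac12g''\cdot\big((\rho_y-K)^2-\kappa_y\big)+O(|\rho_y-K|^3)+\tO(A_y/y+y^{-3/4}),\label{e:mean}\\
\E\Big[\Big(\sum_{j=y+m}^{y+\ell-1}\bar f_j\Big)^2\Bigm|\cF_y\Big]&=(\chi+o(1))\ell+\tO(A_yy^{-1/2}+y^{-1/4}).\label{e:var}
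\end{align}
\end{lemma}
\begin{proof}
Let $F$ be a function of $(\tau_j,k_j)_{y+m\leq j<y+\ell}$ with $|F|=\tO(1)$. For a configuration $\omega$ on $y+1,\ldots,y+L$, let $\bar F(\omega)$ be the expectation of $F$ for the system started from front position $y$ with the particles of $\omega$ only. Here we set $F=0$ if the first $\ell$ steps take longer than $3\ell R$.

In the true system, on (G1) and (G2), these steps take time at most $3\ell R$, and no particle from beyond $y+L$ reaches $y+\ell$ during them. By Markov's inequality, w.o.p.\ the conditional probability given $\cF_y$ that this fails is negligible. So $\E[F\mid\cF_y]=\int\bar F\,d\Lambda_y$ up to a negligible error.

Put $G(\lambda)=\int\bar F\,d\Pi_\lambda$. Then $|G^{(r)}|\leq(2L)^r\|F\|_\infty=\tO(1)$ for $r\leq3$, and Lemma~\ref{l:expand} gives
\begin{equation}\label{e:G}
\E[F\mid\cF_y]=G(\rho_y)-\tfrac12\kappa_yG''(\rho_y)+\tO(A_y/y+y^{-3/4}).
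\end{equation}
By Lemma~\ref{l:chainreg} with $2R$ in place of $R$, the same truncation has a negligible effect on the Poisson system started from the history at $T_y$. By Lemma~\ref{l:stat}(b), $G(\lambda)-\E_\lambda F$ is therefore negligible, uniformly for $\lambda\in I$. Note also that $\rho_y=K+o(1)$ uniformly, because $A_y=o(\sqrt y)$.

Take $F=\bar f_{y+m}$. By Lemma~\ref{l:stat}(a), $G-\varphi$ is negligible on $I$, and its third derivative is $\tO(1)$. Approximating the second derivative by a second difference shows that $G''-\varphi''$ is negligible near $K$. So we may replace $G$ by $\varphi$ in~\eqref{e:G}. Taylor expansion at $K$ gives~\eqref{e:mean}, since $\kappa_y|\rho_y-K|=\tO(A_y/y+y^{-3/4})$.

Now take $F$ to be the square in~\eqref{e:var}. Then~\eqref{e:G} equals $G(K)+\tO(A_yy^{-1/2}+y^{-1/4})$. Parts (a) and (d) of Lemma~\ref{l:stat} give $G(K)=(\chi+o(1))\ell$.
\end{proof}

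\section{Proof of the Invariance Principle}\label{s:proof}

We keep the conventions of the previous section. For $j\geq y_0+m$ put $U_j=\bar f_j-e_{j-m}$. Then $|U_j|\leq2R^3$, the variable $U_j$ is $\cF_{j+1}$-measurable, and $\E[U_j\mid\cF_{j-m}]=0$. Let $M_y=\sum_{y_0+m\leq j<y}U_j$.

\begin{lemma}\label{l:decomp}
W.o.p., uniformly for $1\leq y\leq n$,
\begin{equation}\label{e:decomp}
T_y-gy-g'S_y=M_y+\sum_{y_0\leq j<y-m}e_j+o(\sqrt n).
\end{equation}
Moreover, w.o.p.\ $|T_y-gy|\leq y^{0.6}$ for all $y\in[y_0,2n]$.
\end{lemma}
\begin{proof}
For $y\leq y_0+m$, every term of~\eqref{e:decomp} is $o(\sqrt n)$ by (G1) and (G2). For the same reason $\sum_{j<y_0+m}f_j=\tO(n^{0.4})$. For larger $y$ we use the identity
\[
T_y-gy-g'\cdot\Big(\sum_{j<y}k_j-Ky\Big)=\sum_{j<y}f_j.
\]
The sum $\sum_{j<y}k_j$ counts the particles frozen by time $T_y$. By~\eqref{e:alive} it equals $\#\{i:\zeta_i(t)\leq y\}+\tO(1)$ with $t=\lfloor T_y\rfloor$.

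For fixed $t$, the difference $\#\{i:\zeta_i(t)\leq y\}-\#\{i:z_i\leq y\}$ is a sum of independent bounded terms. Its variance is $\tO(\sqrt y)$ and its mean is
\[
\sum_z\eta_z\big(\P[z+W_t\leq y]-\one\{z\leq y\}\big).
\]
The coefficients of the $\eta_z$ have total variation at most 2, and they sum to zero over $z\in\Z$. By summation by parts the mean is $O(A_y+1)$. Bernstein's inequality and a union bound over $y$ and $t$ give
\[
\sum_{j<y}k_j=Ky+S_y+O(A_y)+\tO(y^{1/4}),
\]
which proves~\eqref{e:decomp}.

By~\eqref{e:mean} and~\eqref{e:hats}, $|e_j|=\tO(A_j^2/j+j^{-1/2})$. So Lemma~\ref{l:env} gives, w.o.p.,
\begin{equation}\label{e:esum}
\sum_{y_0\leq j\leq2n}|e_j|=\tO(n^{0.52}).
\end{equation}
Azuma's inequality in each residue class modulo $m+1$ gives $M_n=\tO(\sqrt n)$ w.o.p. Also $S_n=o(n^{0.55})$ for almost every $\eta$. Thus $|T_n-gn|\leq n^{0.6}$ w.o.p. Apply this conclusion with each $y\in[y_0,2n]$ in the role of $n$. The failure probabilities are still negligible in $n$, since $y\geq n^{0.4}$.
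\end{proof}

By Borel--Cantelli, $T_n/n\to g$ almost surely, and so $X_t/t\to1/g$. Applied to Poisson initial data, this shows that $g=1/v$. The assertions about the function $v$ in Theorem~\ref{t:main} now follow from Lemma~\ref{l:stat}(c). It remains to identify the limits of the two main terms in~\eqref{e:decomp}.

\begin{lemma}\label{l:drift}
Uniformly for $s\in[0,1]$, in probability,
\[
\frac1{\sqrt n}\sum_{y_0\leq y\leq ns}e_y\to\frac{(\sigma^2-K)g''}{2\sqrt{\pi g}}\sqrt s.
\]
\end{lemma}
\begin{proof}
We first replace the random time $\lfloor T_y\rfloor$ by $t_y=\lfloor gy\rfloor$. Let $|t-t_y|\leq2y^{0.6}$. By~\eqref{e:kernel}, the ratio in $V_i$ changes by a factor $1+\tO(y^{-0.4})$ between times $t_y$ and $t$. By (G2) and (G3), the indicator in $V_i$ changes for only $\tO(y^{0.3})$ particles, both w.o.p.\ and in expectation. Consequently, w.o.p.,
\[
\hat\kappa(y,t)-\hat\kappa(y,t_y)=\tO(y^{-0.7}).
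\]
Similarly, $\hat\rho(y,t)-\hat\rho(y,t_y)$ is a sum of independent terms of size $\tO(y^{-1/2})$ with total variance $\tO(y^{-0.7})$. By~\eqref{e:parts} with $r=2$, its mean is $O(A_yy^{-0.9})=o(y^{-0.4})$ up to a negligible error. By Bernstein's inequality it is $\tO(y^{-0.35})$ w.o.p., simultaneously for all such $y$ and $t$.

Put
\[
\xi_y=(\hat\rho(y,t_y)-K)^2-\hat\kappa(y,t_y),\qquad\beta_y=\E\hat\rho(y,t_y)-K.
\]
Lemmas~\ref{l:expand}, \ref{l:moments} and~\ref{l:decomp}, with~\eqref{e:hats}, now show that w.o.p.
\begin{equation}\label{e:exi}
e_y=\tfrac12g''\xi_y+O(|\beta_y|^3)+\tO(A_yy^{-0.85}+y^{-0.6}).
\end{equation}
By Lemma~\ref{l:env} and Cauchy--Schwarz, the last term sums to $\tO(n^{0.41})$. Up to a negligible error $\beta_y=\sum_z(\eta_z-K)w_{y,z}$, so $\sum_{y\leq n}\beta_y^2=O(\sqrt n)$ by the same lemma. Since $\beta_y=o(1)$ uniformly, the cubic terms sum to $o(\sqrt n)$.

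By independence of the $V_i$,
\[
\E\xi_y=\beta_y^2+\sum_i\Var V_i-\sum_i\E V_i^2=\beta_y^2-\sum_{z\in J_y}\eta_zP_{t_y}(z-y)^2.
\]
Lemma~\ref{l:env} therefore gives, uniformly in $s$,
\[
\sum_{y_0\leq y\leq ns}\E\xi_y=(\sigma^2-K)\sqrt{\frac{ns}{\pi g}}+o(\sqrt n).
\]

Finally, \eqref{e:hats} shows that $\xi_y-\beta_y^2=\tO(A_yy^{-3/4}+y^{-1/2})$ w.o.p., and $\xi_y$ is deterministically bounded by a power of $n$. So
\[
\sum_{y\leq n}\Var\xi_y=\tO\Big(\sum_{y\leq n}(A_y^2y^{-3/2}+y^{-1})\Big)=\tO(n^{0.02}).
\]
The variable $\xi_y$ depends only on the trajectories started in $J_y$, so~\eqref{e:max} applies with $d=O(R\sqrt n)$. The maximal partial sum of $\xi_y-\E\xi_y$ thus has second moment $\tO(n^{0.52})=o(n)$. Inserting these estimates in~\eqref{e:exi} completes the proof.
\end{proof}

\begin{lemma}\label{l:clt}
On $[0,1]$ we have $(M_{\lfloor ns\rfloor}/\sqrt n)_s\Rightarrow(\sqrt\chi B_s)_s$.
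\end{lemma}
\begin{proof}
Let $y(r)=y_0+m+r\ell$. Split the block $[y(r),y(r+1))$ into its first $m$ indices and the rest, and let $\Theta_r'$ and $\Theta_r$ be the sums of $U_j$ over these two parts. An incomplete block contributes only $\tO(1)$.

The $\Theta_r'$ are martingale differences for the filtration $(\cF_{y(r)-m})_r$, and $|\Theta_r'|\leq CR^{11}$. By Doob's inequality their maximal partial sum has second moment $O(nR^{22}/\ell)=o(n)$.

The $\Theta_r$ are martingale differences for $(\cF_{y(r)})_r$, and $|\Theta_r|=\tO(1)$. The conditional variance of $\Theta_r$ differs from the left side of~\eqref{e:var}, at $y=y(r)$, by at most
\[
\tO(1)\sum_{y(r)+m\leq j<y(r+1)}\E\big[|e_{j-m}|\bigm|\cF_{y(r)}\big].
\]
By~\eqref{e:esum}, these differences have total expectation $\tO(n^{0.52})$. By Lemma~\ref{l:env} and Cauchy--Schwarz, the error terms $\tO(A_yy^{-1/2}+y^{-1/4})$ in~\eqref{e:var} sum to $\tO(n^{0.76})$.

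After division by $\sqrt n$, the increments $\Theta_r$ thus tend to zero uniformly, and the sum of their conditional variances over $y(r)\leq ns$ tends to $\chi s$ in probability. These are the hypotheses of the martingale invariance principle~\cite[Theorem 7.1.4]{EK}, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quenched}]
Lemmas~\ref{l:decomp}, \ref{l:drift} and~\ref{l:clt} give the convergence on $[0,1]$, and rescaling $n$ gives it on every compact interval. The bound on $\chi$ is Lemma~\ref{l:stat}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Only the fluctuation statement remains. By Donsker's theorem, $S_{\lfloor nt\rfloor}/\sqrt n$ converges to $\sigma$ times a Brownian motion. This process is a function of $\eta$, and the limit law in Theorem~\ref{t:quenched} does not depend on $\eta$. So the two processes converge jointly to independent limits, and after averaging over $\eta$,
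\[
\frac{T_{\lfloor nt\rfloor}-gnt}{\sqrt n}\Rightarrow\sqrt{\chi+\sigma^2(g')^2}\,B_t+\frac{(\sigma^2-K)g''}{2\sqrt{\pi g}}\sqrt t.
\]
Since $T_{X_s}\leq s<T_{X_s+1}$,
\[
X_{nt}-vnt=-v\,(T_{X_{nt}}-gX_{nt})+O(\tau_{X_{nt}}).
\]
By (G1) the error is $o(\sqrt n)$, and $X_{nt}/n\to vt$, both locally uniformly in $t$. A random time change shows that the limit is a Brownian motion of variance $v^3(\chi+\sigma^2(g')^2)$ plus the function
\[
-\frac{v^2(\sigma^2-K)g''}{2\sqrt\pi}\sqrt t.
\]
Substituting $g'=-v'/v^2$ and $-v^2g''=v''-2(v')^2/v$ gives the stated values of $\Sigma$ and $b$.
\end{proof}

\section{Open Problems}

We have not shown that $g''(K)>0$ for every $K>1$. This would imply that $b$ vanishes only when $\sigma^2=K$. It would also be interesting to know whether $v$ is real analytic, which the stretched exponential bound~\eqref{e:cauchy} is too weak to decide.

When $\sigma^2=\infty$ we expect fluctuations larger than $\sqrt t$. A site holding many more than $\sqrt y$ particles should affect the front nonlinearly, so the usual stable limits may not appear.

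Our methods are one dimensional. They do not address Eldan's conjecture, recorded in~\cite{Sly}, that for $d\geq2$ the aggregate grows linearly at every positive density.

\end{document}
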